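\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{{\mathbb R}^n}}
\newcommand{\Rnp}{{{\mathbb R}^{n+1}}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}

\title[Equilibrium moments by dilation]{Balls minimize moments of equilibrium measures: a short proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz capacity, equilibrium measure, reciprocity}
\subjclass[2020]{Primary 31A15, 31B15}

\begin{document}

\begin{abstract}
Clark and Laugesen proved that a centered ball minimizes the logarithmic moment and the $q$-th moments, $0<q\leq 2$, of equilibrium measure among compact sets in $\Rn$ with prescribed $(n-1)$-capacity. Their theorem, with all its equality cases, is deduced here from classical facts on equilibrium potentials by interchanging integrals and making one substitution. The same argument covers every $q>0$ and every Riesz exponent $p \geq 0$ with $n-2\leq p<n$, and so proves their conjecture on Riesz equilibrium moments.
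\end{abstract}

\maketitle

\section{\bf Introduction}

How closely can the equilibrium charge on a conductor of given capacity gather around the origin? Clark and Laugesen \cite{CL24} showed that for flat conductors the charge gathers most closely on a disk or ball, when closeness is measured by moments of order at most $2$. Their proof compares solutions of an elliptic equation in one extra dimension. This paper gives a short proof that needs no differential equations. We integrate dilates of the ball's potential against the two equilibrium measures, and then integrate over the dilation factor.

Section~\ref{sec:definitions} fixes the notation for energy $V_p$, capacity $\Capa_p$ and equilibrium measure. The exponent $p=0$ always refers to the logarithmic kernel.

\subsection{Minimal moments for the ball}

Our goal is the main result of Clark and Laugesen \cite[Theorem 1.2]{CL24}.

\begin{theorem}[The ball minimizes moments of $(n-1)$-equilibrium measure] \label{th:main}
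Let $n\geq 1$, let $K\subset\Rn$ be compact, and let $B\subset\Rn$ be a closed ball centered at the origin with $\Capa_{n-1}(K)=\Capa_{n-1}(B)>0$. The $(n-1)$-equilibrium measures $\mu$ of $K$ and $\nu$ of $B$ satisfy
\[
\int_K |x|^q\,d\mu\geq\int_B |x|^q\,d\nu \quad (0<q\leq 2),
\qquad
\int_K \log|x|\,d\mu\geq\int_B \log|x|\,d\nu .
\]
In the logarithmic inequality with $n=1$, equality holds precisely when the origin is a regular point of $K$, in the sense that $\int_K\log (1/|x|)\,d\mu=V_0(K)$. In every other case, equality holds precisely when $K=B\cup Z$ for a set $Z$ of inner $(n-1)$-capacity zero.
\end{theorem}

Our argument makes no use of the restrictions $p=n-1$ and $q\leq 2$, and so we prove a more general statement. To treat powers and the logarithm together, put
\[
\Phi_q(r)=
\begin{cases}
(r^q-1)/q, & q\neq 0,\\
\log r, & q=0.
\end{cases}
\]

\begin{theorem}[The ball minimizes moments of Riesz $p$-equilibrium measure] \label{th:riesz}
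Let $n\geq 1$ and $p\geq 0$, with $n-2\leq p<n$. Let $K\subset\Rn$ be compact and let $B\subset\Rn$ be a closed ball centered at the origin with $\Capa_p(K)=\Capa_p(B)>0$. The $p$-equilibrium measures $\mu$ of $K$ and $\nu$ of $B$ satisfy
\begin{equation} \label{eq:moments}
\int_K\Phi_q(|x|)\,d\mu\geq\int_B\Phi_q(|x|)\,d\nu, \qquad q\geq -p .
\end{equation}

(i) For $q>-p$, equality holds if and only if $K\supset\supp\nu$ and $K\setminus B$ has inner $p$-capacity zero. Here $\supp\nu$ is $B$ if $p>n-2$, and is $\partial B$ if $p=n-2$.

(ii) For $q=-p$, equality holds if and only if the equilibrium potential of $K$ takes the value $V_p(K)$ at the origin.
\end{theorem}

The proof is in Section~\ref{sec:proof}. Apart from calculus and Tonelli's theorem, it uses only the three textbook facts stated in Appendix~\ref{sec:background}: uniqueness of equilibrium measure, Frostman's theorem, and the description of equilibrium on a ball. The original proof of Theorem~\ref{th:main} relies on these three facts as well.

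Theorem~\ref{th:main} is the case $p=n-1$ and $0\leq q\leq 2$ of Theorem~\ref{th:riesz}. In that range, the endpoint $q=-p$ occurs only for the logarithmic moment with $n=1$, which explains why that moment has its own equality condition.

Taking $p>n-2$ and arbitrary $q>0$ proves \cite[Conjecture 1.4]{CL24}. Taking $p=n-2$ recovers the Newtonian result \cite[Theorem 1.1]{CL24} for $q\geq-(n-2)$. We make no claim for $p<n-2$, where the equilibrium potential can exceed the energy.

\subsection{Definitions of energy, capacity, and potential} \label{sec:definitions}

Write $k(x)=|x|^{-p}$ when $p>0$ and $k(x)=\log (1/|x|)$ when $p=0$. The \textbf{energy} of a compact set $K\subset\Rn$ is
\[
V_p(K)=\inf_\mu\int_K\!\int_K k(x-y)\,d\mu(x)d\mu(y),
\]
with $\mu$ ranging over Borel probability measures on $K$. The \textbf{capacity} $\Capa_p(K)$ is $V_p(K)^{-1/p}$ when $p>0$ and $\exp(-V_0(K))$ when $p=0$. For a set of positive capacity, the minimizing measure $\mu$ is the \textbf{$p$-equilibrium measure}, and
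\[
u(x)=\int_K k(x-y)\,d\mu(y), \qquad x \in \Rn,
\]
is the \textbf{equilibrium potential}. A set has \textbf{inner $p$-capacity zero} when all its compact subsets have capacity zero.

\subsection{Prior work on the moment inequality}

To prove Theorem~\ref{th:main}, Clark and Laugesen extend the two potentials to $\Rnp$ and integrate their difference over horizontal $n$-balls, adapting Baernstein's $\star$-function. They show the resulting function is nonnegative by means of a commutation relation, expansions at infinity, the strong minimum principle and Hopf's lemma. A regularized Green formula then leads back to the moments. We keep two things from their argument: the inequality \eqref{eq:basic} between the potentials on $B$, and the way of identifying $K\setminus B$ once the equilibrium measures are known to agree.

On the real line, Baernstein, Laugesen and Pritsker \cite[Theorem 1]{BLP11} had earlier shown that the interval minimizes convex integral means of logarithmic equilibrium measure, among sets with given capacity and electrostatic centroid. More recently, the case $q=2$ of Theorem~\ref{th:main} and its equality statement were applied in \cite{CL26} to a capacity problem of P\'olya and Szeg\H{o}.

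\subsection{Literature on equilibrium in an external field}

The idea behind our test function comes from weighted potential theory. Mhaskar and Saff \cite{MS85} introduced a functional of the form $V_0(K)+\int_K Q\,d\mu$, up to sign, and showed that it is extremal when $K$ is the support of the equilibrium measure in the external field $Q$. For a field proportional to $|x|^q$ on the line, that support is an interval and the measure is the Ullman distribution, an average of dilated arcsine measures \cite[Sections IV.1 and IV.5]{ST97}. Buyarov and Rakhmanov \cite{BR99} found such averaging formulas for general fields on the line.

Brauchart, Dragnev and Saff \cite{BDS09} carried the functional over to Riesz kernels on the sphere. Bilogliadov \cite[Section 2]{B16} applied it on balls in $\Rn$, for $n\geq2$ and $n-2<p<n$, and determined the support for fields proportional to $|x|^q$ with $q\geq 1$, using convexity and hypergeometric series.

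Inequality \eqref{eq:moments} can be extracted from those works when $n=1$, $p=0$, $q>0$, and also in Bilogliadov's range, although we have not seen this consequence recorded. That route requires one to solve the weighted problem and identify its support. Here we write down the analogue of the Ullman potential directly and verify by scaling the one property we need. No result of the weighted theory is used, and small powers, the logarithm and the equality cases all come from the same calculation.

\section{\bf Proof of Theorems \ref{th:main} and \ref{th:riesz}} \label{sec:proof}

It suffices to prove Theorem~\ref{th:riesz}. Dilating both sets by $\lambda>0$ dilates their equilibrium measures and multiplies their capacities by $\lambda$, while $\Phi_q(\lambda r)=\lambda^q\Phi_q(r)+\Phi_q(\lambda)$. Thus we may take $B$ to be the unit ball.

Let $V$ be the common energy of $K$ and $B$, and let $u$ and $v$ be their respective equilibrium potentials. By Theorems \ref{th:frostman} and \ref{th:ball},
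\begin{equation} \label{eq:basic}
u\leq V=v \qquad\text{on } B .
\end{equation}
When $q=-p$, inequality \eqref{eq:moments} is a restatement of $u(0)\leq v(0)=V$. This settles the endpoint case, including statement (ii). From now on, assume $q>-p$.

\subsection*{Step 1: comparing dilates of the potential}

We claim that
\begin{equation} \label{eq:dilates}
\int_K v(tx)\,d\mu(x)\leq\int_B v(tx)\,d\nu(x), \qquad t\geq 1 .
\end{equation}
For $p>0$ we have $k(tx-y)=t^{-p}k(y/t-x)$. Interchanging the order of integration and applying \eqref{eq:basic} at the points $y/t\in B$ gives
\[
\int_K v(tx)\,d\mu(x)
=t^{-p}\!\int_B u(y/t)\,d\nu(y)
\leq t^{-p}\!\int_B v(y/t)\,d\nu(y)
=\int_B v(tx)\,d\nu(x).
\]
For $p=0$ the same line holds with the factor $t^{-p}$ replaced by the summand $-\log t$. The interchanges are valid since $k$ is bounded below on bounded sets. Notice that the right side of \eqref{eq:dilates} equals $t^{-p}V$ when $p>0$ and $V-\log t$ when $p=0$.

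\subsection*{Step 2: integrating over the dilation factor}

The potential of the ball is radial, say $v(x)=h(|x|)$, and
\begin{equation} \label{eq:h}
h(s)=V \quad\text{for } 0\leq s\leq 1, \qquad h(s)<V \quad\text{for } s>1 .
\end{equation}
To see the strict inequality, fix a unit vector $e$. For $s>1$ and $y\in B$ one has
\[
|se-y|^2-|e-y|^2=(s-1)(s+1-2e\cdot y)>0,
\]
and so $v(se)<v(e)=V$.

The function $h$ is locally bounded, and at infinity it is $O(s^{-p})$ if $p>0$ and $O(\log s)$ if $p=0$. Since $q>-p$, the integrals
\[
A=\int_1^\infty h(s)\,\frac{ds}{s^{q+1}}
\qquad\text{and}\qquad
W(x)=\int_1^\infty v(tx)\,\frac{dt}{t^{q+1}} \quad (x\neq 0)
\]
converge absolutely. Put $r=|x|$ and substitute $s=tr$. By \eqref{eq:h},
\[
W(x)=r^q\left(A-\int_1^r h(s)\,\frac{ds}{s^{q+1}}\right)
\geq r^q\left(A-\int_1^r V\,\frac{ds}{s^{q+1}}\right)
=Ar^q-V\Phi_q(r),
\]
with equality when $r\leq 1$ and strict inequality when $r>1$. Because $r^q=1+q\Phi_q(r)$, we have shown for $x \neq 0$ that
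\begin{equation} \label{eq:W}
W(x)\geq A-c\,\Phi_q(|x|), \quad\text{with equality if and only if } x\in B,
\end{equation}
where $c=V-qA$.

This constant $c$ is positive. Indeed, if $q>0$ then $A<V/q$ by \eqref{eq:h}, while if $q\leq 0$ then $p>0$, so that $V$ and $A$ are both positive.

\subsection*{Step 3: the moment inequality}

Integrate \eqref{eq:dilates} against $dt/t^{q+1}$ over $t>1$, and then apply \eqref{eq:W}. The origin can be ignored, since measures of finite energy have no atoms. The result is
\begin{equation} \label{eq:chain}
A-c\int_K\Phi_q(|x|)\,d\mu
\leq\int_K W\,d\mu
\leq\int_B W\,d\nu
=A-c\int_B\Phi_q(|x|)\,d\nu .
\end{equation}
Here Tonelli's theorem is applied to $v\geq 0$ when $p>0$, and to $V-v\geq 0$ when $p=0$, in which case $q>0$ and $dt/t^{q+1}$ has finite mass. All terms in \eqref{eq:chain} are finite: the first exceeds $-\infty$ because $\Phi_q(|x|)$ is bounded above on $K$, and $\int_B W\,d\nu$ is finite by the last sentence of Step 1. Since $c>0$, inequality \eqref{eq:moments} follows.

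\subsection*{Step 4: the equality statement}

``$\Longrightarrow$'' If the moments agree then equality holds throughout \eqref{eq:chain}, and so $\mu$ is concentrated on $B$, by \eqref{eq:W}. Thus $\mu$ is a probability measure on $B$ with energy $V$, and uniqueness of equilibrium measure gives $\mu=\nu$. In particular $K\supset\supp\nu$. On $K\setminus B$ we have $u=v<V$ by \eqref{eq:h}, and so that set has inner $p$-capacity zero by Theorem~\ref{th:frostman}.

``$\Longleftarrow$'' If $K\supset\supp\nu$ then $\nu$ is a probability measure on $K$ with energy $V$. Uniqueness again gives $\mu=\nu$, and so the moments agree. \qed

\subsubsection*{Remark}
Write $\nu_\rho$ for the equilibrium measure of the centered ball of radius $\rho$. Then $W$ is the potential of the measure $\int_0^1\nu_\rho\,\rho^{p+q-1}\,d\rho$, up to an additive constant when $p=0$. For $n=1$ and $p=0$, this measure is a multiple of the Ullman distribution mentioned in the Introduction.

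\appendix

\section{\bf Classical facts from potential theory} \label{sec:background}

Throughout, $p\geq 0$ and $n-2\leq p<n$. The energy and equilibrium measure of a set depend only on distances between its points, and so do not change when $\Rn$ is embedded in $\Rnp$.

\subsection*{Existence and uniqueness of equilibrium measure}

On a compact set of positive $p$-capacity, exactly one probability measure attains the infimum defining the energy. See \cite[Lemma 4.1.3, Theorems 4.4.5 and 4.4.8]{BHS19}.

\subsection*{Upper bound on the equilibrium potential}

The next result is the only information we use about the potential of $K$.

\begin{theorem}[Frostman] \label{th:frostman}
If $K\subset\Rn$ is compact with $\Capa_p(K)>0$, then its equilibrium potential satisfies $u\leq V_p(K)$ everywhere in $\Rn$, and the set $\{x\in K: u(x)<V_p(K)\}$ has inner $p$-capacity zero.
\end{theorem}

For Riesz kernels see Landkof \cite[Chapter II, \S1]{L72}, whose parameter is $\alpha=n-p\in(0,2]$. For the Newtonian and planar logarithmic kernels see Hayman and Kennedy \cite[Theorem 5.17]{HK76}. When $n=1$, regard $K$ as a subset of the plane. Theorem~\ref{th:main} needs only the Newtonian or logarithmic version, applied in $\Rnp$.

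\subsection*{Equilibrium on a ball}

For the ball, the exceptional set in Frostman's theorem is empty.

\begin{theorem}[Equilibrium measure and potential of the ball] \label{th:ball}
The equilibrium measure $\nu$ of the closed unit ball $B\subset\Rn$ is a constant multiple of $(1-|x|^2)^{(p-n)/2}\,dx$ on $\{|x|<1\}$ if $p>n-2$, and is normalized surface measure on $\partial B$ if $p=n-2$. Its potential equals $V_p(B)$ at every point of $B$.
\end{theorem}

See \cite[pp.\,163--164, 172]{L72} and \cite[Section 4.6]{BHS19}. The formula for $\nu$ serves only to show that $\nu$ is radially symmetric and to identify its support.

\end{document}
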